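\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\new}{^{\mathrm{new}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title[Rank growth via class groups]{Rank growth over $N$-th root extensions via class groups}
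\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with a $3$-isogeny over a number field $F$, and let $n$ be a power of $3$. Shnidman and Weiss proved that the new rank of $E$ over $F(\sqrt[2n]{d})$ is bounded on average. We give a short proof, in which a single descent bounds the new rank by the $3$-ranks of two quadratic class groups and the number of primes in the square part of $d$. By keeping track of at most three primes in the descent and counting cubic fields, we also recover their theorem that, for many curves over $\Q$, the new rank vanishes over a positive proportion of pure sextic fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $F$. The theory of diophantine stability \cite{MR} asks how often $E$ gains points as $K$ runs through a family of finite extensions of $F$. To discount the points that come from smaller fields, Shnidman and Weiss \cite{SW} work with
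\[E(K/F)\new=E(K)\Big/\sum_{F\subset L\subsetneq K}E(L),\]
whose rank is the \emph{new rank}. This paper gives simpler proofs of their two theorems on the new rank over the fields $K_d=F(\sqrt[2n]{d})$.

\subsection{Rank growth}

The main theorem holds over every number field. The height $H(d)$ is recalled in Section \ref{sec:bound}.

\begin{theorem}[{\cite[Thm.\ 1.1]{SW}}]\label{thm:main}
Suppose that $E$ has a $3$-isogeny over $F$, and let $n=3^m$. Let $\Sigma_X$ be the set of $d\in F^\times/F^{\times 2n}$ of order $2n$ with $H(d)<X$. Then
\[\limsup_{X\to\infty}\frac1{\#\Sigma_X}\sum_{d\in\Sigma_X}\rk E(K_d/F)\new<\infty.\]
\end{theorem}

The case $n=1$ is due to Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite{BKLS}. The second theorem concerns $F=\Q$ and $n=3$.

\begin{theorem}[{\cite[Thm.\ 1.2]{SW}}]\label{thm:zero}
Let $E\colon y^2+axy+by=x^3$, where $a,b$ are coprime integers with $3\nmid ab$. Suppose that
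\begin{enumerate}
\item $a^3-27b$ has a prime factor $q_1\equiv2\pmod 3$, or
\item $a^3-27b$ has a prime factor $q_1\equiv1\pmod 3$ and $b$ has a prime factor $q_2\equiv2\pmod 3$.
\end{enumerate}
Then the integers $d$ with $\rk E(\Q(\sqrt[6]d)/\Q)\new=0$ have positive lower density.
\end{theorem}

For the integers $d$ that we construct, the proof gives $\rk E(\Q(\sqrt[6]d))=\rk E(\Q(\sqrt[3]d))$ directly. This is the equality needed for the application to Hilbert's tenth problem in \cite[\S6]{SW}.

\subsection{The square part of $d$}

The proof of Theorem \ref{thm:main} in \cite{SW} identifies the new rank with the rank of a twist of the abelian variety $\Z[\zeta_n]\otimes E$, passes to an isogenous variety, and applies the main theorem of the companion paper \cite{SW2}. That paper finds the exact average size of certain Selmer groups. To do so it must represent Selmer elements by integral binary cubic forms, which is delicate at the primes where $d$ has valuation $2$.

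For a bound on the average \emph{rank}, the Selmer conditions at those primes can be ignored. Each of them adds at most a constant to the rank, and on average $d$ has only boundedly many repeated prime factors. Apart from a fixed finite set, the primes that divide $d$ exactly once contribute nothing, because the local cohomology vanishes. What is left is $3$-torsion in class groups of quadratic extensions of $F$, which Datskovsky and Wright \cite{DW} bounded on average in 1988. We therefore need no auxiliary abelian variety, no parameterization of Selmer elements, and no result from \cite{SW}, \cite{SW2} or \cite{BKLS}. We do not recover the exact Selmer averages of \cite{SW2}.

The closest precedent is Fouvry's proof \cite{Fouvry} that the curves $y^2=x^3+k$ have bounded average rank, which also reduces to quadratic class groups and then uses the theorem of Davenport and Heilbronn \cite{DH}. The local vanishing just mentioned is used in \cite{SW,SW2} as well.

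\subsection{Simultaneous vanishing}

Theorem \ref{thm:zero} requires two Selmer groups of average size $2$ to vanish together. Shnidman and Weiss achieve this with their ``correlation trick'', which exploits the intersection of the two groups. We keep that idea, and also their choice of $d$ to be a local cube at certain primes and divisible by the other bad primes. Here, however, the Selmer elements are just cubic fields with splitting conditions at two or three primes. The trick becomes inclusion--exclusion, and the genus two Jacobian, its polarization, the third isogeny and the Tamagawa number computations all drop out.

The use of cubic field counts to produce curves of rank zero goes back to Nakagawa and Horie \cite{NH}. The fixed point argument that carries vanishing up a cubic extension is standard; see for example \cite{Brau,PR}.

\subsection{Outline}

Section \ref{sec:bound} bounds the new rank for a single $d$, and Section \ref{sec:average} sums this bound to prove Theorem \ref{thm:main}. The remaining sections are needed only for Theorem \ref{thm:zero}: we count cubic fields in Section \ref{sec:cubic} and finish the proof in Section \ref{sec:zero}.

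\section{Bounding the new rank of $E$}\label{sec:bound}

\subsection{Set-up}

For $d\in F^\times/F^{\times2n}$, let $\fa(d)$ be the integral ideal whose valuation at each prime $v$ is the residue of $v(d)$ in $\{0,\dots,2n-1\}$. The \emph{height} of $d$ is $H(d)=\Nm\fa(d)$. This is the height of \cite[\S3.1]{SW}, since $\fa(d)=dI^{2n}$ for $I=\{x\in F:x^{2n}d\in\mathcal O_F\}$. Write
\[\fa(d)=\fs(d)\fb(d)^2\]
with $\fs(d)$ squarefree, and let $\omega(\fb)$ be the number of primes dividing $\fb$.

Suppose that $d$ has order $2n$. Then $d$ is not a $p$-th power for any prime $p\mid 2n$, and $4\nmid 2n$, so $x^{2n}-d$ is irreducible. Let $\alpha$ be a root, and put $K_d=F(\alpha)$ and $L_d=F(\alpha^2)$. As $n$ is odd, $K_d$ is the quadratic extension $L_d(\sqrt d)$ of $L_d$. Hence, writing $E_d$ for the quadratic twist,
\begin{equation}\label{eq:twist}
\rk E(K_d/F)\new\le\rk E(K_d)-\rk E(L_d)=\rk E_d(L_d).
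\end{equation}

For $e\in F^\times$, let $M_e$ denote $\F_3$ with $G_F$ acting by the quadratic character $\chi_e$ of $F(\sqrt e)$, and put
\[r(e)=\dim_{\F_3}\Cl(F(\sqrt e))[3].\]
Every $G_F$-module of order $3$ is some $M_e$, and the Cartier dual of $M_e$ is $M_{-3e}$. At a finite prime $v$, local duality and the Euler characteristic formula \cite[I.2.3, I.2.8]{Milne} give
\begin{equation}\label{eq:local}
\dim H^1(F_v,M_e)=\dim H^0(F_v,M_e)+\dim H^0(F_v,M_{-3e})+
\begin{cases}[F_v:\Q_3]&v\mid3,\\0&v\nmid3.\end{cases}
\end{equation}
In particular, $H^1(F_v,M_e)=0$ if $v\nmid 3$ and $\chi_e$ is ramified at $v$.

\begin{lemma}\label{lem:fixed}
Let $W\ne0$ be a finite $\F_3[G_F]$-module on which $G_{F(\mu_3)}$ acts through a $3$-group. Then $W$ contains a copy of $M_1$ or $M_{-3}$. Consequently, every composition factor of $W$ is $M_1$ or $M_{-3}$.
\end{lemma}

\begin{proof}
A $3$-group acting on a non-zero finite $\F_3$-vector space fixes a non-zero vector. The group $\Gal(F(\mu_3)/F)$, of order at most $2$, acts on the space of fixed vectors and has an eigenvector there. The second claim follows by induction.
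\end{proof}

\subsection{The descent}

Let $E$ be as in Theorem \ref{thm:main}, and let $M_\delta$ be the kernel of its $3$-isogeny. By the Weil pairing, the composition factors of $E[3]$ are $M_\delta$ and $M_{-3\delta}$. Let $S_0$ be the set of primes of $F$ that divide $6$ or are bad for $E$.

\begin{proposition}\label{prop:bound}
If $d$ has order $2n$, then
\[\rk E_d(L_d)\le 2n\bigl(r(\delta d)+r(-3\delta d)+2\omega(\fb(d))+2\#S_0+[F:\Q]\bigr).\]
\end{proposition}

\begin{proof}
Let $S$ consist of $S_0$ and the primes dividing $\fa(d)$, and let $G_S$ be the Galois group of the maximal extension of $F$ unramified at all finite primes outside $S$. Outside $S$, the extension $K_d/F$ is unramified and $E_d$ has good reduction. The Kummer map and Shapiro's lemma therefore give an injection
\[E_d(L_d)/3E_d(L_d)\hookrightarrow H^1(G_S,E_d[3]\otimes W),\]
where $W$ is the permutation module over $\F_3$ on the roots of $x^n-d$. The splitting field of this polynomial over $F(\mu_3)$ has $3$-power degree, so Lemma \ref{lem:fixed} applies to $W$. Thus each of the $2n$ composition factors of $E_d[3]\otimes W$ is $M_e$ for some $e\in\{\delta d,-3\delta d\}$. By the long exact sequence in cohomology,
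\[\rk E_d(L_d)\le 2n\max_e\dim H^1(G_S,M_e).\]

Restriction to $F(\sqrt e)$ is injective on $H^1(G_S,M_e)$, since this field has degree at most $2$ over $F$. It sends a class that is locally trivial at every $v\in S$ to an everywhere unramified homomorphism $G_{F(\sqrt e)}\to\F_3$. By class field theory,
\[\dim H^1(G_S,M_e)\le r(e)+\sum_{v\in S}\dim H^1(F_v,M_e).\]
If $v\in S\setminus S_0$ does not divide $\fb(d)$, then $v(d)$ is odd, while $\chi_\delta$ and $\chi_{-3\delta}$ are unramified at $v$ because $E[3]$ is. So $\chi_e$ is ramified at $v$, and the term at $v$ is zero. By \eqref{eq:local}, the other terms sum to at most $2\omega(\fb(d))+2\#S_0+[F:\Q]$.
\end{proof}

\section{The average new rank}\label{sec:average}

We need only the order of magnitude in the theorem of Datskovsky and Wright.

\begin{theorem}[{\cite{DW}; see also \cite[Thms.\ 1 and 6]{BSW}}]\label{thm:DW}
As $k$ runs over the quadratic extensions of $F$ with $\Nm\Disc(k/F)\le Y$, we have $\sum_k\#\Cl(k)[3]\ll_F Y$.
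\end{theorem}

The references use the relative class group, which changes each term by the constant factor $\#\Cl(F)[3]$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Implied constants may depend on $E$, $F$ and $n$. Fix $\gamma\in\{\delta,-3\delta\}$ and an ideal $\fb$, and consider the classes $d$ with $H(d)<X$ and $\fb(d)=\fb$. The relative discriminant of $k=F(\sqrt{\gamma d})$ has norm $\ll\Nm\fs(d)<X/\Nm(\fb)^2$. The field $k$ determines $d$ modulo squares, hence $\fs(d)$, and hence $\fa(d)$. In turn, $\fa(d)$ determines $d$ up to the group $\{u\in F^\times/F^{\times 2n}:\fa(u)=(1)\}$, which is finite by the unit theorem and the finiteness of the class group. So each $k$, including $k=F$, occurs a bounded number of times, and Theorem \ref{thm:DW} gives
\[\sum_{H(d)<X,\ \fb(d)=\fb}3^{r(\gamma d)}\ll\frac X{\Nm(\fb)^2},\]
uniformly in $\fb$. By \eqref{eq:twist} and Proposition \ref{prop:bound},
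\[\rk E(K_d/F)\new\ll\bigl(1+\omega(\fb(d))\bigr)\bigl(3^{r(\delta d)}+3^{r(-3\delta d)}\bigr).\]
Since $\omega(\fb)\le\log_2\Nm\fb$, it follows that
\[\sum_{d\in\Sigma_X}\rk E(K_d/F)\new\ll X\sum_{\fb}\frac{1+\omega(\fb)}{\Nm(\fb)^2}\ll X.\]

It remains to see that $\#\Sigma_X\gg X$. Each ideal class contains $\sim\kappa X$ integral ideals of norm less than $X$, for a constant $\kappa>0$ depending only on $F$. By M\"obius inversion, there are $\sim\kappa X/\zeta_F(2)$ squarefree principal ideals of norm less than $X$. Each of these, other than $(1)$, is $\fa(d)$ for a generator $d$, and $d$ has order $2n$ because it has valuation $1$ at some prime.
\end{proof}

\section{Selmer groups and cubic fields}\label{sec:cubic}

\subsection{Set-up}

From now on $F=\Q$ and $n=3$. Let $T$ and $P$ be disjoint finite sets of primes with $3\in T$. Let $\cD$ be the set of negative fundamental discriminants $D$ such that
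\[D\equiv-1\pmod 3,\qquad D\in\Q_p^{\times2}\ \text{ for }p\in T\setminus\{3\},\qquad p\mid D\ \text{ for }p\in P.\]
This set has positive density, and no prime of $T$ divides any $D\in\cD$. We order $\cD$ by absolute value. For $U\subset T$ and $e\in\{D,-3D\}$, define
\[\Sel_U(e)=\{c\in H^1(\Q,M_e): c\text{ is unramified at all }p\notin T\text{ and trivial at all }p\in T\setminus U\}.\]
The following ratio does not depend on $D\in\cD$:
\[\rho(U)=\frac{\prod_{p\in U}\#H^1(\Q_p,M_D)}{\prod_{p\in T}\#H^0(\Q_p,M_D)}.\]

\begin{lemma}\label{lem:dual}
We have $\#\Sel_U(D)=\rho(U)\cdot\#\Sel_{T\setminus U}(-3D)$.
\end{lemma}

\begin{proof}
The two groups are defined by local conditions that are orthogonal complements under local duality. If $\mathcal L_v\subset H^1(\Q_v,M_D)$ are the conditions defining the first, then the Greenberg--Wiles formula \cite[8.7.9]{NSW} says that the ratio of their orders is
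\[\frac{\#H^0(\Q,M_D)}{\#H^0(\Q,M_{-3D})}\prod_v\frac{\#\mathcal L_v}{\#H^0(\Q_v,M_D)}.\]
Neither $D$ nor $-3D$ is a square, so the global factor is $1$. The factor at $\infty$ is $1$ because $D<0$. The factor at $p\notin T$ is $1$ because the unramified subgroup of $H^1$ has the same order as $H^0$.
\end{proof}

\subsection{Counting cubic fields}

Define the \emph{mass} of an \'etale $\Q_p$-algebra $R$ to be $|\Disc R|_p/\#\Aut R$, where $\Disc R$ is the discriminant of its maximal order. We use the Davenport--Heilbronn theorem with local conditions, together with its elementary quadratic analogue.

\begin{theorem}[{\cite{DH}, \cite[Thm.\ 8]{BST}; see also \cite[Thm.\ 2]{BSW}}]\label{thm:DH}
Let $j\in\{2,3\}$. For each prime $p$, let $\Omega_p$ be a non-empty set of isomorphism classes of \'etale $\Q_p$-algebras of degree $j$, of total mass $m_p$. Suppose that, for all large $p$, it consists of the algebras with $p^2\nmid\Disc R$. Then the number of isomorphism classes of fields $k$ of degree $j$ with $-X<\Disc k<0$ and $k\otimes\Q_p\in\Omega_p$ for all $p$ is asymptotic to
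\[2^{1-j}X\prod_p(1-p^{-1})m_p.\]
\end{theorem}

The next formula has the same shape as the averages of isogeny Selmer groups in \cite{BKLS,SW2}.

\begin{proposition}\label{prop:count}
The average over $D\in\cD$ of the number of non-zero elements of $\Sel_U(D)$ is $\rho(U)$.
\end{proposition}

\begin{proof}
Let $k$ be $\Q$ or $\Q_p$. A cocycle $c\colon G_k\to M_D$ defines an action $x\mapsto\chi_D(\sigma)x+c(\sigma)$ on the set $\F_3$, and hence a cubic \'etale algebra $R_c$. Every permutation of $\F_3$ is affine, so $c\mapsto R_c$ is a bijection from $H^1(k,M_D)/\{\pm1\}$ to the cubic \'etale algebras with discriminant in $Dk^{\times2}$. The algebra $R_c$ is a field exactly when the class of $c$ is non-zero. Counting the affine maps that commute with the action gives, for a class $c$,
\begin{equation}\label{eq:aut}
\frac1{\#\Aut R_c}=\frac{\#\{c,-c\}}{2\,\#H^0(k,M_D)}.
\end{equation}

For each $p\in T$, fix a set $Z_p=\{c_p,-c_p\}\subset H^1(\Q_p,M_D)$, and put $f=\prod_{p\in T}|\Disc R_{c_p}|_p^{-1}$. Consider the cubic fields $R_c$, where $D\in\cD$ and $0\ne c\in\Sel_T(D)$ restricts into $Z_p$ for each $p\in T$. Both these fields and the quadratic fields with discriminant in $\cD$ are defined by local conditions as in Theorem \ref{thm:DH}. We compare the masses.
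\begin{itemize}
\item Let $p\notin T$. Each permitted quadratic algebra has mass $|D|_p/2$. An unramified class $c$ becomes trivial over an unramified extension, so $|\Disc R_c|_p=|D|_p$. There are $\#H^0(\Q_p,M_D)$ such classes, so by \eqref{eq:aut} their algebras also have total mass $|D|_p/2$.
\item Let $p\in T$. The one permitted quadratic algebra has mass $1/2$, and $R_{c_p}$ has mass $|\Disc R_{c_p}|_p\,\#Z_p/(2\,\#H^0(\Q_p,M_D))$.
\end{itemize}
In particular, the field $R_c$ has discriminant $fD$. Apply Theorem \ref{thm:DH} with the bound $fX$ for cubic fields and $X$ for quadratic fields. The factor $f$ cancels the discriminants in the masses at $T$, so the average number of these cubic fields per $D$ is
\[\frac12\prod_{p\in T}\frac{\#Z_p}{\#H^0(\Q_p,M_D)}.\]
Each field accounts for two classes. Now sum over all choices of $(Z_p)$ with $Z_p=\{0\}$ for $p\in T\setminus U$.
\end{proof}

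\section{Proof of Theorem \ref{thm:zero}}\label{sec:zero}

Let $E$ be as in Theorem \ref{thm:zero}. Its equation has $\Delta=b^3(a^3-27b)$ and $c_4=a(a^3-24b)$. The hypotheses on $a$ and $b$ make $\Delta$ prime to $3c_4$. So the equation is minimal, with good reduction at $3$ and multiplicative reduction at each $p\mid\Delta$. Let $\theta\colon E\to E'$ be the quotient by the point $(0,0)$ of order $3$, and let $\hat\theta$ be its dual. Their quadratic twists $\theta_D$ and $\hat\theta_D$ have kernels $M_D$ and $M_{-3D}$.

Put $T_1=\{q_1\}$. Put $T_2=\{3\}$ in case (1) and $T_2=\{3,q_2\}$ in case (2). Let $T=T_1\cup T_2$ and $t=3\prod_{p\in T}p$, and let $P$ be the set of primes outside $T$ that divide $\Delta$ or are less than $t$. Define $\cD$ as in Section \ref{sec:cubic}.

\begin{lemma}\label{lem:vanish}
For a positive proportion of $D\in\cD$, the four groups $\Sel_{T_i}(e)$, with $i\in\{1,2\}$ and $e\in\{D,-3D\}$, all vanish.
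\end{lemma}

\begin{proof}
By \eqref{eq:local}, the orders of $H^0(\Q_p,M_D)$ and $H^1(\Q_p,M_D)$ at $p\in T$ are $(1,3)$ if $p=3$, are $(3,3)$ if $p\equiv2\pmod3$, and are $(3,9)$ if $p\equiv1\pmod 3$. Hence $\rho(T_1)=\rho(T_2)=1$ in both cases, while $\rho(\emptyset)$ is $1/3$ in case (1) and $1/9$ in case (2).

We have $\Sel_{T_1}(D)\cap\Sel_{T_2}(D)=\Sel_\emptyset(D)$. By Proposition \ref{prop:count}, the number of non-zero elements of $\Sel_{T_1}(D)\cup\Sel_{T_2}(D)$ therefore has average $2-\rho(\emptyset)$. This number is even, so it is zero on a subset of $\cD$ of relative lower density at least $\rho(\emptyset)/2$. On that subset the other two groups vanish by Lemma \ref{lem:dual}.
\end{proof}

\begin{lemma}\label{lem:surj}
Let $D\in\cD$. On $\Q_p(\mu_3)$-points, $\theta_D$ is surjective if $p\in T_2$, and $\hat\theta_D$ is surjective if $p\in T_1$.
\end{lemma}

\begin{proof}
Let $p=3$. The point $(0,0)$ has non-zero reduction and $\chi_D$ is unramified, so $\theta_D$ extends to an \'etale isogeny of elliptic curves over $\Z_3$. It is injective on $\F_3$-points, since $D$ is not a square modulo $3$. Isogenous curves over $\F_3$ have equally many points, so it is also surjective on them. The residue field of $\Q_3(\mu_3)$ is $\F_3$, and Hensel's lemma gives the claim.

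Let $p\ne3$. Then $D$ is a square in $\Q_p$, so we may drop the twist. Kummer classes are killed by $3$, so it suffices to prove surjectivity over the unramified quadratic extension $k$ of $\Q_p(\mu_3)$. Over $k$, the curve $E$ is a Tate curve $\Gm/\tau^\Z$, and the points with non-singular reduction are those represented by units \cite[Ch.\ V]{Silverman}.

If $p\in T_1$, then $p\nmid b$, so $(0,0)$ has non-singular reduction and generates $\mu_3$. Thus $\theta$ is the cubing map $\Gm/\tau^\Z\to\Gm/\tau^{3\Z}$, and $\hat\theta$ is the projection $\Gm/\tau^{3\Z}\to\Gm/\tau^\Z$. If $p\in T_2$, then $p\mid b$, so $(0,0)$ has singular reduction, and one of $\pm(0,0)$ is represented by some $z\in k^\times$ with $z^3=\tau$. Thus $\theta$ is the projection $\Gm/\tau^\Z\to\Gm/z^\Z$. Both projections are surjective on $k$-points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $D$ satisfy the conclusion of Lemma \ref{lem:vanish}. Choose $0<u<t$ with $u\equiv D\pmod t$, and put $d=Du^2$. The prime factors of $u$ lie in $P$, so $d$ and $D$ have the same prime factors. Since $d\equiv D^3\pmod t$ and $9\mid t$, Hensel's lemma shows that $d$ is a cube in $\Q_p$ for each $p\in T$. Hence every completion of $N=\Q(\mu_3,\sqrt[3]d)$ above $p\in T$ is $\Q_p(\mu_3)$. Taking $p=3$, we see that neither $D$ nor $-3D$ is a square in $N$.

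We claim that $\theta_D$ and $\hat\theta_D$ are surjective on $N$-points. Suppose that one of them, $\phi$, is not. Its cokernel embeds in $H^1(N,\ker\phi)$ by the Kummer map, compatibly with $\Gal(N/\Q)$. By Lemma \ref{lem:fixed}, the cokernel contains a copy of $M_\epsilon$ with $\epsilon\in\{1,-3\}$. Since $\chi_\epsilon$ is trivial on $G_N$, a generator of this copy gives a non-zero $\Gal(N/\Q)$-invariant class in
\[H^1(N,(\ker\phi)\otimes M_\epsilon)=H^1(N,M_e),\qquad e\in\{D,-3D\}.\]
As $H^0(N,M_e)=0$, inflation--restriction shows that this Kummer class is the restriction of a class $0\ne c\in H^1(\Q,M_e)$. We examine $c$ locally.
\begin{itemize}
\item If $p\mid D$, then $H^1(\Q_p,M_e)=0$ by \eqref{eq:local}.
\item If $p\nmid D$ and $p\notin T$, then $E_D$ has good reduction at $p$, so the Kummer class is unramified above $p$. Since $N/\Q$ is unramified at $p$, so is $c$.
\item If $\phi=\theta_D$ and $p\in T_2$, or if $\phi=\hat\theta_D$ and $p\in T_1$, then $c$ is trivial over $\Q_p(\mu_3)$ by Lemma \ref{lem:surj}. This field has degree at most $2$, so $c$ is trivial over $\Q_p$.
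\end{itemize}
Thus $c$ lies in $\Sel_{T_1}(e)$ or $\Sel_{T_2}(e)$. Both groups vanish, and this contradiction proves the claim.

It follows that multiplication by $3$ is surjective on the finitely generated group $E_D(N)$, which therefore has rank $0$. All but finitely many $D$ have a prime factor greater than $t$. Such a prime divides $d$ exactly once, so $d$ has order $6$ in $\Q^\times/\Q^{\times6}$. Since $E_d\simeq E_D$ and $L_d\subset N$, equation \eqref{eq:twist} gives $\rk E(K_d)=\rk E(L_d)$ and $\rk E(K_d/\Q)\new=0$. Finally, $D\mapsto d$ is injective because $\Q(\sqrt d)=\Q(\sqrt D)$, and $|d|<t^2|D|$. So these integers $d$ have positive lower density.
\end{proof}

\end{document}
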